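\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\rk}{rk}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MR}{\mathcal{MR}}

\title{Return words of laminary sets and Schreier's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
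We determine the laminary sets in which the mixed first return words to every word form a symmetric basis of the free group: they are the uniformly semi-recurrent specular sets. The same sets are characterized by a purely numerical condition: for one fixed prime $p$, the number of prime words with respect to each normal subgroup of $p$-power index agrees with Schreier's formula. Neither recurrence nor orientability is assumed. For an arbitrary linear involution, possibly with connections, we prove that return words and prime words form symmetric bases of free factors, whose ranks we compute.
\end{abstract}

\section{Introduction}

Linear involutions, due to Danthony and Nogueira~\cite{DN}, are piecewise isometries of two copies of an interval. They include the interval exchanges, with or without flips. The natural coding of a linear involution on an alphabet $A$ is a laminary set, that is, a factorial and extendable subset of the free group $F$ on $A$ which is closed under inverses. Berth\'e, Delecroix, Dolce, Perrin, Reutenauer and Rindone~\cite{Inv} used measured foliations to prove that, in the absence of connections, this set has the following two properties.
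\begin{itemize}
\item[(R)] The mixed first return words to any nonempty word form a symmetric basis of $F$.
\item[(P)] The prime words with respect to any subgroup $G$ of finite index form a symmetric basis of $G$.
\end{itemize}

These properties also hold under combinatorial hypotheses. For sets of positive words, they hold in the uniformly recurrent tree sets, now called dendric~\cite{Tree,FIB}. They were extended in~\cite{Spec} to recurrent specular sets, in groups which may have elements of order two.

Several converses are known under recurrence assumptions. Gheeraert, Goulet-Ouellet, Leroy and Stas~\cite{GGLS} proved that a minimal shift whose sets of return words are all bases is dendric. Converses in terms of bifix codes appear in~\cite{FIB,Spec}. The numerical conditions considered so far give less. The number of return words characterizes Sturmian words~\cite{Vui}, but it does not characterize tree sets on larger alphabets (see~\cite{BPS,GGLS}). The cardinalities of the maximal bifix codes, expressed through their degree in the set, characterize the strictly larger class of neutral sets~\cite{FIB}.

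In this paper, we find the exact range of validity of (R) and (P), and we show that they can nevertheless be detected by counting. Let $k=\Card(A)\ge2$. We prove the following.
\begin{itemize}
\item For an arbitrary laminary set $S$, each of (R) and (P) holds if and only if $S$ is specular and uniformly semi-recurrent. For any fixed prime $p$, this is also equivalent to the condition that $S$ has exactly $2[F:N](k-1)+2$ prime words with respect to every normal subgroup $N$ of $p$-power index (Theorem~\ref{thm:main}).
\item For an arbitrary linear involution, the mixed first return words to $w$ form a symmetric basis of a free factor of $F$. Its rank is $k-\delta/2$, where $\delta$ is the number of separatrices whose itinerary contains neither $w$ nor $w^{-1}$. This factor is $F$ exactly when the itinerary of every connection contains $w$ or $w^{-1}$. The same theorem covers prime words and all subgroups of finite index (Theorem~\ref{thm:involution}).
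\end{itemize}
When there is no connection, the second statement gives both theorems of~\cite{Inv}. To our knowledge, the numerical criterion is new even for minimal shifts (Corollary~\ref{cor:positive}). We work in free groups only, and do not treat the groups with torsion of~\cite{Spec}.

Let us indicate what the proofs owe to earlier work. Our basic tool is a Rauzy graph of variable order, built by splitting vertices. This reverses the Stallings foldings~\cite{Sta} of Rauzy graphs used in~\cite{Tree}, and its effect on the Euler characteristic is a form of Cassaigne's formula for bispecial words~\cite{Cas}. The freeness of bifix codes in acyclic sets is proved in~\cite{Tree,Spec}, and interval exchanges with connections of length zero are studied in~\cite{DP}. For the converses we show first that extension graphs are connected and then that they are trees, as is done in~\cite{GGLS}. A related fact is that words of complexity $(k-1)n+1$ with rationally independent letter frequencies are dendric~\cite[Section 3.5]{And}. The additional ingredient of the numerical criterion is the use of Golod's infinite $p$-groups~\cite{Gol}, through a lemma close in spirit to a theorem of Olshanskii~\cite{Ols}.

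\medskip

The plan is the following. Section~\ref{sec:words} contains the definitions, and Section~\ref{sec:graphs} introduces the graphs used in all the proofs. Acyclic sets and linear involutions are treated in Section~\ref{sec:factor}. Section~\ref{sec:converse} deals with the sets satisfying (R). The numerical criterion and the main theorem are proved in Section~\ref{sec:count}.

\section{Laminary sets and extension graphs}\label{sec:words}

In this section, we fix the terminology, which follows~\cite{Inv,Spec}.

Let $A$ be an alphabet with $k\ge2$ letters and let $B=A\cup A^{-1}$. The elements of the free group $F$ on $A$ are identified with the reduced words on $B$. The empty word is written $1$ or $\varepsilon$. A subset of $F$ is \emph{symmetric} if it is closed under inverses. A \emph{symmetric basis} of a subgroup $H$ is a set $X\cup X^{-1}$, where $X$ is a basis of $H$. It has $2\rk H$ elements, where $\rk H$ is the rank of $H$. For a subgroup $G$ of finite index, Schreier's formula reads
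\[
\rk G-1=[F:G](k-1).
\]

\begin{definition}[Laminary set]
A \emph{laminary set} on $A$ is a symmetric factorial set $S$ of reduced words which contains $A$ and is biextendable: for each $u\in S$ there are $a,b\in B$ such that the word $aub$ is in $S$.
\end{definition}

A word \emph{avoids} $w$ if neither $w$ nor $w^{-1}$ is one of its factors. The set $S$ is \emph{uniformly semi-recurrent} if each $w\in S$ is avoided by only finitely many words of $S$. It is \emph{nonwandering} if for each $u\in S$ there are words of $S$ with arbitrarily many occurrences of $u$. Since $S$ is symmetric, the first property implies the second.

The \emph{extension graph} of a nonempty word $u\in S$ is the bipartite graph with a left vertex $a$ for each word $au\in S$, a right vertex $b$ for each word $ub\in S$, and an edge $(a,b)$ for each word $aub\in S$, where $a,b\in B$. For the empty word we take as extension graph the \emph{Whitehead graph}. It has vertex set $B$, and $a^{-1}$ is adjacent to $b$ when the word $ab$ is in $S$.

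\begin{definition}[Acyclic and specular sets]
A laminary set is \emph{acyclic} if all its extension graphs are forests. It is \emph{specular} if they are all trees.
\end{definition}

This agrees with~\cite{Spec}. Indeed, the bipartite graph attached there to the empty word is a double cover of the Whitehead graph. It is a union of two trees exactly when the Whitehead graph is a tree.

Let $w\in S$ be nonempty. A \emph{complete first return word} to $\{w,w^{-1}\}$ is a word of $S$ with exactly two occurrences of words of $\{w,w^{-1}\}$, one as a prefix and the other as a suffix. Erase the prefix if it is $w$, and erase the suffix if it is $w^{-1}$. (These two words cannot overlap in a reduced word.) The words so obtained are the \emph{mixed first return words} to $w$, and they form the set $\MR_S(w)$.

Let $H$ be a subgroup of $F$ and let $S$ be any symmetric factorial set. The set $\cP_S(H)$ of \emph{prime words} consists of the nonempty words of $S\cap H$ with no proper nonempty prefix in $H$. It is symmetric, and it depends only on $S\cap H$.

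\section{Segments and boundary graphs}\label{sec:graphs}

In this section, we attach to a laminary set $S$ a family of graphs and describe how they are obtained from the Cayley tree. The Euler characteristic $\chi$ of a finite graph is its number of vertices minus its number of edges. To \emph{subdivide} a graph is to insert a vertex in the middle of each edge.

The Cayley tree has vertex set $F$ and edges $\{g,ga\}$ for $a\in B$. The \emph{segment} $s=[g,h]=[h,g]$ is the geodesic between $g$ and $h$, possibly reduced to one vertex. Its \emph{labels} are $g^{-1}h$ and $h^{-1}g$, and $|s|$ is their length. If $|s|\ge2$, we write $s^\circ$ for the segment obtained by deleting both endpoints. The group $F$ acts on the left on segments. This action is free, since $F$ has no element of order two.

Let $\cS$ be the set of segments with labels in $S$. For $s\in\cS$, let $\cE(s)$ be the following graph. Its vertices are the segments of $\cS$ of length $|s|+1$ containing $s$. Its edges are the segments $t\in\cS$ with $t^\circ=s$, each joining its two maximal proper subsegments. Thus $\cE(s)$ is a copy of the extension graph of a label of $s$, also when $|s|=0$. It has no isolated vertex, because $S$ is biextendable. Let $c(s)$ be its number of components and let
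\[
m(s)=1-\chi(\cE(s)).
\]
If $c(s)=1$, then $m(s)\ge0$, with equality if and only if $\cE(s)$ is a tree.

An \emph{ideal} is a subset $\cU$ of $\cS$ closed under taking subsegments. It is \emph{bounded} if its elements have bounded length. We write $\cU_{<n}$ for the ideal formed by its elements of length less than $n$.

\begin{definition}[Boundary graph]
The \emph{boundary graph} $\Gamma(\cU)$ of an ideal $\cU$ has as vertices the segments $s\in\cS\setminus\cU$ such that $|s|\le1$ or $s^\circ\in\cU$. Two vertices are adjacent if one contains the other and their lengths differ by one.
\end{definition}

\begin{example}
The graph $\Gamma(\emptyset)$ is the subdivided Cayley tree. The vertices of $\Gamma(\cS_{<n})$ are the segments of $\cS$ of length $n$ or $n+1$. Its quotient by $F$ is the subdivided Rauzy graph of order $n$, with each word identified with its inverse.
\end{example}

\begin{lemma}\label{lem:split}
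Let $\cU\subset\cU'$ be ideals such that all segments of $\cU'\setminus\cU$ have the same length $n$. Each $s\in\cU'\setminus\cU$ is a vertex of $\Gamma(\cU)$, and its neighbors are the vertices of $\cE(s)$. The graph $\Gamma(\cU')$ is obtained from $\Gamma(\cU)$ by deleting each such $s$ and inserting the subdivided edges of $\cE(s)$.
\end{lemma}

\begin{proof}
The proper subsegments of $s$ are in $\cU$, so $s$ is a vertex of $\Gamma(\cU)$ with no shorter neighbor. A segment properly containing $s$ is not in $\cU$, and hence, by its length, not in $\cU'$. If $s'$ is a vertex of $\cE(s)$, then $|s'|=1$ or $(s')^\circ$ is a proper subsegment of $s$. So $s'$ is a vertex of both graphs.

The vertices of $\Gamma(\cU)$ outside $\cU'$ remain vertices of $\Gamma(\cU')$. The new vertices are the segments $t\in\cS$ with $t^\circ=s$ for some $s\in\cU'\setminus\cU$. Such a $t$ is adjacent to its two maximal proper subsegments. It has no longer neighbor $t'$, since $(t')^\circ$ would properly contain $s$.
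\end{proof}

We will use a standard fact about a group $H$ acting freely and without inversion on a graph $\Theta$. The stabilizer of a component of $\Theta$ is a quotient of the fundamental group of the corresponding component of $H\backslash\Theta$, and it is identified with this group if $\Theta$ is a forest. The fundamental group of a connected subgraph of a graph is a free factor. Hence:
\begin{itemize}
\item[($*$)] If $\Theta'$ is an $H$-invariant subgraph of a forest $\Theta$, the stabilizer of a component of $\Theta'$ is a free factor of the stabilizer of the component of $\Theta$ containing it.
\end{itemize}

\begin{proposition}\label{prop:boundary}
Let $\cU$ be a bounded ideal, invariant under a subgroup $H$ of $F$.
\begin{enumerate}
\item[\rm(a)] All vertices of $\Gamma(\cU)$ have degree at least $2$. If $H$ has finite index, then
\[
\chi(H\backslash\Gamma(\cU))=1-\rk H-\sum_{s\in H\backslash\cU}m(s).
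\]
\item[\rm(b)] If $\cE(s)$ is a tree for every $s\in\cU$, then $\Gamma(\cU)$ is a tree.
\item[\rm(c)] If $S$ is acyclic, then $\Gamma(\cU)$ is a forest, and the stabilizer in $H$ of each of its components is a free factor of $H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The assertions hold for the empty ideal. We pass from $\cU_{<n}$ to $\cU_{<n+1}$ by Lemma~\ref{lem:split}.

(a) A neighbor of a deleted vertex $s$ loses its edge to $s$, and gains at least one edge since $\cE(s)$ has no isolated vertex. New vertices have degree $2$. If $\cE(s)$ has $v$ vertices and $e$ edges, we delete one vertex and $v$ edges, and we insert $e$ vertices and $2e$ edges. So each orbit changes $\chi$ by $v-e-1=-m(s)$.

(b) In a forest, replacing the star of a vertex by a subdivided tree on its neighbors gives a forest with the same components. This remains true for infinitely many simultaneous replacements, since a path or a cycle involves only finitely many of them.

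(c) For each deleted vertex $s$, add edges to $\cE(s)$ to make it a tree, in an $H$-equivariant way. Using these trees in the replacement gives, as in (b), a forest $\Theta$ whose components have the same stabilizers as those of $\Gamma(\cU_{<n})$. The graph $\Gamma(\cU_{<n+1})$ is an invariant subgraph of $\Theta$, and ($*$) applies.
\end{proof}

\begin{lemma}\label{lem:component}
Let $\cU$ be an ideal and let $t\in\cS\setminus\cU$. The segment $t$ contains a vertex of $\Gamma(\cU)$, and all the vertices it contains lie in the same component.
\end{lemma}

\begin{proof}
If $t$ is a vertex and $s\subset t$ is another one, all segments between $s$ and $t$ are vertices, so $s$ is connected to $t$. Otherwise $|t|\ge2$ and $t^\circ\notin\cU$. Every vertex contained in $t$ is then contained in one of the two maximal proper subsegments of $t$. Both contain $t^\circ$, and we conclude by induction on $|t|$.
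\end{proof}

We denote this component by $K(t)$. Note that $K(t)=K(t')$ if $t\subset t'$.

\section{Return words and free factors}\label{sec:factor}

In this section, we first introduce a notion which includes both mixed first return words and prime words. We then apply it to acyclic sets and to linear involutions.

\subsection{Return words relative to a subgroup}

Let $H$ be a subgroup of $F$, let $w\in S$ be possibly empty, and set $z=[w^{-1},1]$. The segments $hz$, for $h\in H$, are called \emph{markers}. We let $\cU(H,w)$ be the ideal of the segments of $\cS$ which contain no marker.

\begin{definition}[Relative return words]
A \emph{return segment} is a segment of $\cS$ containing exactly two markers, one at each end. We let $\cR_S(H,w)$ be the set of $h\in H$ such that $z$ and $hz$ are the two markers of a return segment.
\end{definition}

The set $\cR_S(H,w)$ is symmetric. It is in bijection with the return segments containing $z$, because a return segment is the convex hull of its markers. We have
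\[
\cR_S(H,\varepsilon)=\cP_S(H),\qquad \cR_S(F,w)=\MR_S(w)\quad(w\ne\varepsilon).
\]
The first equality is clear. In the second case the labels of the return segments are the complete first return words. On the marker $hz$, the vertex $h$ is the point where the reading of $w$ ends, or equivalently where the reading of $w^{-1}$ starts. This accounts for the erasing rule.

\begin{lemma}\label{lem:cayley}
Let $\cU=\cU(H,w)$ and $\cR=\cR_S(H,w)$. The vertices of $\Gamma(\cU)$ are the return segments and the segments of $\cS$ with exactly one marker, placed at one end. Those of the second kind containing $hz$ span a tree $\cB_h$. Contracting these trees gives the subdivided Cayley graph of $H$ with respect to $\cR$.
\end{lemma}

\begin{proof}
A segment of $\cS$ is a vertex if and only if it contains a marker and each of its markers contains one of its endpoints. As markers have the same length, this gives the first assertion. A vertex of the second kind which is not a marker has exactly one shorter neighbor, obtained by deleting the endpoint opposite to the marker. So $\cB_h$ is a tree rooted at $hz$. The only remaining edges join a return segment with markers $hz,h'z$ to its two maximal proper subsegments, which lie in $\cB_h$ and $\cB_{h'}$.
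\end{proof}

It follows that the stabilizer in $H$ of the component of $z$ is the subgroup $\langle\cR\rangle$ generated by $\cR$. Moreover, $\Gamma(\cU)$ is a forest if and only if $\cR$ is a symmetric basis of $\langle\cR\rangle$. If $H$ has finite index and $\cU$ is bounded, then $\chi(H\backslash\Gamma(\cU))=1-\Card(\cR)/2$, and Proposition~\ref{prop:boundary}(a) gives
\begin{equation}\label{eq:count}
\tfrac12\Card(\cR_S(H,w))=\rk H+\sum_{s\in H\backslash\cU(H,w)}m(s).
\end{equation}

\subsection{Acyclic sets}

The next result requires no recurrence and no assumption on the index.

\begin{theorem}\label{thm:factor}
Let $S$ be an acyclic laminary set, let $w\in S$, and let $H$ be a finitely generated subgroup of $F$. Then $\cR_S(H,w)$ is a symmetric basis of a free factor of $H$.
\end{theorem}

\begin{proof}
We keep the notation of Lemma~\ref{lem:cayley}. For $n\ge|w|$, let $\Gamma_n$ be the subgraph of $\Gamma(\cU)$ spanned by the vertices of length at most $n$. It is an $H$-invariant subgraph of $\Gamma(\cU_{<n})$, so it is a forest by Proposition~\ref{prop:boundary}(c). Hence $\Gamma(\cU)$ is a forest, and $\cR$ is a symmetric basis of $\langle\cR\rangle$.

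Let $\cR_n\subset\cR$ correspond to the return segments of length at most $n$. The stabilizer of the component of $z$ in $\Gamma_n$ is $\langle\cR_n\rangle$. It is a free factor of $H$, by ($*$) and Proposition~\ref{prop:boundary}(c). Therefore $\Card(\cR_n)\le2\rk H$ for all $n$, and $\cR=\cR_n$ for large $n$.
\end{proof}

\begin{proposition}\label{prop:basis}
Let $S$ be acyclic and nonwandering, let $w\in S$, and let $G$ be a subgroup of finite index of $F$. Then the trees $\cB_h$ associated with $(G,w)$ are finite. If $\cE(s)$ is a tree for every $s\in\cU(G,w)$, then $\cR_S(G,w)$ is a symmetric basis of $G$.
\end{proposition}

\begin{proof}
Let $s=[g,gu]$ be a vertex of $\cB_h$, with its marker at the end $g$. Let $N\subset G$ be a normal subgroup of $F$ of finite index. In a word of $S$ with more than $[F:N]$ occurrences of $u$, two occurrences are preceded by prefixes in the same coset of $N$. So there is a nonempty $x\in N$ such that the word $xu$ is in $S$ and begins with $u$. The segment $[g,gxu]$ begins with $s$ and ends with $gxg^{-1}s$, which contains another marker. Thus $s$ is contained in a return segment.

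Set $\cU=\cU(G,w)$. The set $\cR_S(G,w)$ is finite by Theorem~\ref{thm:factor}. Hence the vertices of $\Gamma(\cU)$ have length at most some integer $L$, and the trees $\cB_h$ are finite. The graphs $\Gamma(\cU)$ and $\Gamma(\cU_{<L+2})$ have the same vertices of length at most $L+1$. So the first is a union of components of the second. Under the last hypothesis the second is a tree, by Proposition~\ref{prop:boundary}(b). Then $\Gamma(\cU)$ is a tree, and we conclude by Lemma~\ref{lem:cayley}.
\end{proof}

\subsection{Linear involutions with connections}

Let $I$ be a bounded open interval and let $\hat I=I\times\{0,1\}$. Let $\Sigma$ be a set of $2k-2$ points cutting $\hat I$ into $2k$ open intervals $I_a$, $a\in B$. Let $\sigma_1$ be an involution of $\hat I\setminus\Sigma$ which maps each $I_a$ isometrically onto $I_{a^{-1}}$, and let $\sigma_2(x,i)=(x,1-i)$. The \emph{linear involution} $T=\sigma_2\circ\sigma_1$ is a bijection from $\hat I\setminus\Sigma$ onto $\hat I\setminus\sigma_2(\Sigma)$.

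Set $I_\varepsilon=\hat I$ and $I_{au}=I_a\cap T^{-1}(I_u)$. The \emph{natural coding} $\mathcal L(T)$ is the set of words $u$ with $I_u\ne\emptyset$. It is a laminary set. For a nonempty $u\in\mathcal L(T)$, the set $I_u$ is an open interval on which $T^{|u|}$ is an isometry (see~\cite[Section 5.1]{Inv}). Since $T$ preserves the Lebesgue measure, $\mathcal L(T)$ is nonwandering by the Poincar\'e recurrence theorem.

The \emph{separatrix} of $y\in\Sigma$ is the sequence $y,T^{-1}(y),T^{-2}(y),\ldots$, continued as long as it is defined. It is finite if it reaches $\sigma_2(\Sigma)$, and it is then called a \emph{connection}. Its \emph{itinerary} is the finite or left infinite word $\cdots a_2a_1$, where $T^{-i}(y)\in I_{a_i}$. Thus $u$ is a suffix of the itinerary if and only if $y\in T^{|u|}(I_u)$.

A \emph{lift} of this separatrix is a pair $(y,g)$ with $g\in F$. Its \emph{terminal segments} are the segments $[gu^{-1},g]$, where $u$ is a possibly empty suffix of the itinerary. A subgroup $G$ of finite index acts on lifts by $h(y,g)=(y,hg)$, with $(2k-2)[F:G]$ orbits. Given $w$, a lift is \emph{marked} if one of its terminal segments contains a marker for $(G,w)$. We let $\delta(G,w)$ be the number of orbits of unmarked lifts. In particular, $\delta(F,w)$ is the number of separatrices whose itinerary avoids $w$.

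\begin{theorem}\label{thm:involution}
Let $S$ be the natural coding of an arbitrary linear involution, let $w\in S$, and let $G$ be a subgroup of finite index of $F$. Then $\cR_S(G,w)$ is a symmetric basis of a free factor of $G$ of rank
\[
\rk G-\tfrac12\,\delta(G,w).
\]
This factor is $G$ if and only if all lifts of all connections are marked.
\end{theorem}

\begin{proof}
We first describe the extension graphs, as is done in~\cite{Spec} when there is no connection. Cut an interval in two ways into finitely many open subintervals, and join a piece of the first kind to a piece of the second kind when they overlap. List the edges from left to right. Each edge after the first brings one new vertex, except after a common cut point, where it brings two. So the graph is a forest, and it is a tree if there is no common cut point.

For a nonempty $u\in S$, the interval $I_u$ is cut by $\sigma_2(\Sigma)$ into the intervals $T(I_{au})$, and by $T^{-|u|}(\Sigma)$ into the intervals $I_{ub}$. The resulting graph is the extension graph of $u$. A common cut point gives a connection with itinerary $u$. In the same way, the Whitehead graph comes from the two ways of cutting $I$ given by the two components of $\hat I$, and a common cut point gives a connection with empty itinerary. Thus $S$ is acyclic, and $\cE(s)$ is a tree unless $s$ is the longest terminal segment of a lift of a connection.

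By Theorem~\ref{thm:factor}, the set $\cR=\cR_S(G,w)$ is a symmetric basis of a free factor of $G$. By Proposition~\ref{prop:basis}, this factor is $G$ if all lifts of connections are marked. The converse follows from the value of the rank, which we now compute.

The tree $\cB_1$ is finite, and exactly $\Card(\cR)$ edges of $\Gamma(\cU(G,w))$ leave it. With degrees taken in $\Gamma(\cU(G,w))$, this gives
\begin{equation}\label{eq:degree}
\Card(\cR)-2=\sum_{s\in\cB_1}(\deg s-2).
\end{equation}
Let $n(u)=\Card(\Sigma\cap T^{|u|}(I_u))$. A nonempty $u\in S$ has $1+n(u)$ right extensions, and $\varepsilon$ has $2+n(\varepsilon)$. If $s\in\cB_1$ differs from $z$ and has label $u$ when read from its marked end, then $\deg s-2=n(u)$. Moreover, $\deg z-2$ equals $n(w)+n(w^{-1})$ if $w\ne\varepsilon$, and $n(\varepsilon)$ otherwise. In every case, $\deg s-2$ is the number of lifts for which $s$ is the shortest terminal segment containing a marker.

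Each orbit of marked lifts has exactly one element for which this shortest segment lies in $\cB_1$. So the right side of~\eqref{eq:degree} is $(2k-2)[F:G]-\delta(G,w)$. By Schreier's formula, $\Card(\cR)=2\rk G-\delta(G,w)$.
\end{proof}

\begin{example}
Let $I={]0,5[}$. Take $I_a={]0,3[}$ and $I_b={]3,5[}$ in the first component, and $I_{b^{-1}}={]0,2[}$ and $I_{a^{-1}}={]2,5[}$ in the second, with $\sigma_1$ acting by translations. Both separatrices are connections, with itineraries $aba$ and $(aba)^{-1}$. Thus $\MR_S(w)$ is a symmetric basis of $F$ exactly when $w$ or $w^{-1}$ is a factor of $aba$. For instance $\MR_S(aba)=\{ba,aba\}^{\pm1}$, whereas $\MR_S(aa)=\{babaa\}^{\pm1}$ generates a free factor of rank one.
\end{example}

\section{Return words and specular sets}\label{sec:converse}

In this section, we give a criterion for a laminary set $S$ to be specular, and we apply it to the sets satisfying (R).

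\subsection{Degenerate sets}

For a bounded $F$-invariant ideal $\cU$, set
\[
M(\cU)=\sum_{s\in F\backslash\cU}m(s).
\]

\begin{definition}[Degenerate set]
The set $S$ is \emph{degenerate} if there is a bounded $F$-invariant ideal $\cU$ such that the stabilizer of every component of $\Gamma(\cU)$ has rank less than $k$.
\end{definition}

\begin{lemma}\label{lem:cosets}
A degenerate set is contained in a finite union of cosets of these stabilizers.
\end{lemma}

\begin{proof}
Let $n$ exceed the lengths of the segments of $\cU$. Let $u\in S$ have length at least $n$, and let $x$ and $y$ be its prefix and suffix of length $n$. The segment $[1,u]$ contains $[1,x]$ and $u[y^{-1},1]$. By Lemma~\ref{lem:component}, we have $uK([y^{-1},1])=K([1,x])$. For fixed $x$ and $y$, all such $u$ lie in one coset of the stabilizer of $K([1,x])$.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $S$ be nondegenerate and let $\cU$ be a bounded $F$-invariant ideal. Then $M(\cU)\ge c(s)-1$ for every minimal element $s$ of $\cS\setminus\cU$. In particular $M(\cU)\ge0$.
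\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} to $\cU'=\cU\cup Fs$, but insert only the edges of a maximal subforest of $\cE(s)$ and their translates. This gives an invariant subgraph $\Theta$ of $\Gamma(\cU')$. Each component of $\Gamma(\cU')$ contains exactly one component of $\Theta$, so the stabilizers are the same. As in Proposition~\ref{prop:boundary}(a), all degrees in $\Theta$ are at least $2$, and
\[
\chi(F\backslash\Theta)=1-k-M(\cU)+c(s)-1.
\]
Suppose that $M(\cU)<c(s)-1$, so that $\chi(F\backslash\Theta)>1-k$. By the bound on degrees, every component of $F\backslash\Theta$ has $\chi\le0$. Hence every component has $\chi>1-k$, and its fundamental group has rank less than $k$. The stabilizers are quotients of these groups, so $S$ is degenerate, a contradiction.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $S$ be nondegenerate. Assume that each $s\in\cS$ is a minimal element of $\cS\setminus\cU_s$ for some bounded $F$-invariant ideal $\cU_s$ with $M(\cU_s)=0$. Then $S$ is specular.
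\end{proposition}

\begin{proof}
By Lemma~\ref{lem:positive}, all the graphs $\cE(s)$ are connected, so $m\ge0$ on $\cS$. Any $s\in\cS$ is properly contained in some $t\in\cS$, and then $s\in\cU_t$. Since $M(\cU_t)=0$, we get $m(s)=0$.
\end{proof}

\subsection{Mixed first return words}

\begin{proposition}\label{prop:R}
Let $S$ be a laminary set such that $\MR_S(w)$ is a symmetric basis of $F$ for every nonempty $w\in S$. Then $S$ is uniformly semi-recurrent and specular.
\end{proposition}

\begin{proof}
Let $u=u_0\in S$ be nonempty, and let $u_{i+1}$ be a complete first return word to $\{u_i,u_i^{-1}\}$. Each $u_i$ begins and ends with $u^{\pm1}$, so the number of occurrences of $u^{\pm1}$ in $u_i$ increases strictly. Consider a middle occurrence, and invert the word if necessary. We see that $u$ can be extended in $S$ so as to have arbitrarily many occurrences of $u^{\pm1}$ on both sides.

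Fix a nonempty $w\in S$. Let $S_w$ be the set of factors of the words of $S$ which contain $w^{\pm1}$. By the above, each word of $S_w$ can be extended in $S$ so as to have an occurrence of $w^{\pm1}$ on each side. Since $\MR_S(w)$ is finite, consecutive occurrences are at bounded distance. So only finitely many words of $S_w$ avoid $w$. To prove uniform semi-recurrence, it remains to show that $S_w=S$.

All letters are in $S_w$, since $\MR_S(w)\subset S_w$ generates $F$. Assume that $x\in S_w$ is nonempty and that $xa\in S$ with $a\in B$. Choose $y\in S$ containing $w^{\pm1}$ and ending with $x$. Let $X$ be the symmetric set of elements of $\MR_S(x)$ whose return segment has its labels in $S_w$. For $h\in\MR_S(y)$, the return segment of $h$ has its labels in $S_w$, and it contains the markers $[x^{-1},1]$ and $h[x^{-1},1]$ for $(F,x)$. Passing from each such marker to the next one along this segment, we write $h$ as a product of elements of $X$. Thus $X$ generates $F$. As $\MR_S(x)$ is a symmetric basis, $X=\MR_S(x)$. By the first paragraph, $xa$ is a prefix of a complete first return word to $\{x,x^{-1}\}$. Hence $xa\in S_w$, and $S_w=S$ by induction on the length.

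Next, $S$ is nondegenerate. Indeed, let $\cU$ be a bounded $F$-invariant ideal, and take a nonempty $w\in S$ so long that $z=[w^{-1},1]$ is not in $\cU$. By Lemma~\ref{lem:component}, we have $hK(z)=K(z)$ for all $h\in\MR_S(w)$. So the stabilizer of $K(z)$ is $F$.

Finally, for each nonempty $w\in S$, the ideal $\cU(F,w)$ is bounded, and $M(\cU(F,w))=0$ by~\eqref{eq:count}. The segments with label $w$ are minimal outside this ideal. Those of length zero are minimal outside the empty ideal. Proposition~\ref{prop:criterion} shows that $S$ is specular.
\end{proof}

\section{Prime words and finite $p$-groups}\label{sec:count}

We now turn to the numerical criterion. Fix a prime $p$, and let $\cN$ be the family of normal subgroups of $F$ whose index is a power of $p$. It is closed under finite intersections. Since free groups are residually finite $p$-groups, for each $n$ some $N\in\cN$ contains no nonempty reduced word of length at most $n$.

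\subsection{Negligible sets}

We will use the following theorem of Golod~\cite{Gol}.

\begin{theorem}[Golod]\label{thm:golod}
For each prime $p$ and each $r\ge2$, there is an infinite residually finite group with $r$ generators in which every element has $p$-power order and every subgroup generated by fewer than $r$ elements is finite.
\end{theorem}

\begin{definition}[Negligible set]
A finitely generated subgroup $H$ of $F$ is \emph{small} if $\rk(H\cap N)<\rk N$ for some $N\in\cN$. A subset of $F$ is \emph{negligible} if it is contained in a finite product of finite sets and small subgroups.
\end{definition}

Finite unions and products of negligible sets are negligible. A subgroup of rank less than $k$ is small, so a degenerate set is negligible by Lemma~\ref{lem:cosets}. The inequality $\rk(H\cap N)<\rk N$ passes to every $N'\in\cN$ contained in $N$. This follows from Schreier's formula, since $[H\cap N:H\cap N']\le[N:N']$.

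\begin{lemma}\label{lem:negligible}
Let $Y$ be negligible. There is a strictly decreasing sequence $(N_i)$ in $\cN$ such that $Y\cap N_i$ does not depend on $i$, and such that the number of cosets of $N_i$ meeting $Y$ is bounded.
\end{lemma}

\begin{proof}
Choose $N\in\cN$ such that $\rk(H\cap N)<\rk N$ for each of the finitely many small subgroups $H$ in a product containing $Y$. Let $\theta$ be a morphism from $N$ onto a group $\Pi$ given by Theorem~\ref{thm:golod} for $r=\rk N$. Let $g_1=1,\ldots,g_d$ represent the cosets of $N$, and let $J$ be the kernel of the morphism
\[
N\longrightarrow\Pi^d,\qquad x\longmapsto\bigl(\theta(g_jxg_j^{-1})\bigr)_{1\le j\le d}.
\]
It is the intersection of all the conjugates of $\ker\theta$, so it is normal in $F$. The group $N/J$ embeds in $\Pi^d$, maps onto $\Pi$, and has $p$-power index in $F/J$. Hence $F/J$ is infinite and residually finite, and its finite quotients are $p$-groups.

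Each group $\theta(g_j(H\cap N)g_j^{-1})$ is generated by fewer than $r$ elements, so it is finite. Thus $H\cap N$, and therefore $H$, has finite image in $F/J$. It follows that $Y$ has finite image. Choose a strictly decreasing sequence of normal subgroups of finite index of $F/J$ containing no nontrivial element of this image. Their preimages $N_i$ have the required properties.
\end{proof}

For $N\in\cN$, let $C_N$ be the quotient of the Cayley tree by $N$. Let $D_N$ be the set of reduced words whose prefixes miss at least one coset of $N$. Since $N$ is normal, a reduced path in $C_N$, starting at any vertex, misses a vertex if and only if its label is in $D_N$. In particular $D_N$ is symmetric and factorial.

\begin{lemma}\label{lem:lower}
Let $N\in\cN$. The set $D_N$ is negligible. If $S'$ is a symmetric factorial set of reduced words which is not negligible, then $\Card(\cP_{S'}(N))\ge2\rk N$.
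\end{lemma}

\begin{proof}
A word of $D_N$ labels a path from the base vertex of $C_N$ which stays in a connected subgraph $C'$ missing a vertex. The labels of such paths lie in finitely many cosets of $\pi_1(C')\subset N$. This subgroup has rank less than $\rk N$. Otherwise, contracting $C'$ in $C_N$ would give a finite tree with at least two vertices, in which all vertices but one have degree $2k$, and this is impossible. There are finitely many subgraphs $C'$, so $D_N$ is negligible.

Write $u\in S'$ as $xy$, where $x$ is the longest prefix of $u$ in $N$. Then $x$ belongs to the subgroup $H$ generated by $\cP_{S'}(N)$. If $y=ay'$ with $a\in B$, no prefix of $y'$ lies in $a^{-1}N$, so $y'\in D_N$. Thus $S'\subset H\,(\{1\}\cup BD_N)$. If $\Card(\cP_{S'}(N))<2\rk N$, then $H\subset N$ has rank less than $\rk N$. So $H$ is small and $S'$ is negligible.
\end{proof}

\subsection{Counting prime words}

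\begin{proposition}\label{prop:P}
Let $S$ be a laminary set such that $\Card(\cP_S(N))=2\rk N$ for every $N\in\cN$. Then $S$ is uniformly semi-recurrent and specular.
\end{proposition}

\begin{proof}
If $S$ were negligible, Lemma~\ref{lem:negligible} would give subgroups in $\cN$ with different ranks and the same prime words. So $S$ is not negligible, and in particular it is nondegenerate. If $S'\subset S$ is symmetric and factorial, then $\cP_{S'}(N)=\cP_S(N)\cap S'$. Lemma~\ref{lem:lower} and the hypothesis therefore give the following.
\begin{itemize}
\item[($**$)] If $u$ is a nonempty factor of a word of $\cP_S(N)$ for some $N\in\cN$, then the words of $S$ avoiding $u$ form a negligible set.
\end{itemize}

\emph{Step 1. The set $S\cap D_N$ is finite for every $N\in\cN$.}
Suppose that it is infinite. By K\"onig's lemma, there is an infinite word $\xi$ with all its factors in $S\cap D_N$. Let $L$ be the maximal length of a word of $\cP_S(N)$. Let $u$ be a word of length $L$ occurring infinitely often in $\xi$, and let $S'$ be the set of words of $S$ avoiding $u$.

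Choose $N'\in\cN$ with no nonempty word of length at most $L$. Two occurrences of $u$ in $\xi$ are preceded by prefixes in the same coset of $N'$. The word between their starting points is in $S\cap N'$. Its shortest nonempty prefix in $N'$ is a prime word longer than $L$, so it begins with $u$. By ($**$), the set $S'$ is negligible.

We claim that if a word $xu^{\pm1}y$ is in $S$, then $x\in D_N$ or $y\in D_N$. Consider a path in $C_N$ with this label. Its middle part misses some vertex $v$. If $x,y\notin D_N$, the two other parts visit $v$. The subpath from the last visit before the middle part to the first visit after it is labeled by a word of $\cP_S(N)$ longer than $L$. This contradiction proves the claim.

Now let $t\in S$. Remove its shortest prefix outside $D_N$, and then remove from the remaining word its shortest suffix outside $D_N$. If at either stage there is no such prefix or suffix, remove the whole remaining word. By the claim, what is left avoids $u$. Hence, with $B_1=B\cup\{1\}$,
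\[
S\subset D_N\,B_1\,S'\,B_1\,D_N .
\]
So $S$ is negligible, a contradiction.

\emph{Step 2. The set $S$ is uniformly semi-recurrent.}
Let $w\in S$ be nonempty, and let $S'$ be the set of words of $S$ avoiding $w$. Choose $N\in\cN$ with no nonempty word of length at most $|w|$. By Step~1, there is a word $wy\in S$ with $y\notin D_N$. Then $wy'\in N$ for some prefix $y'$ of $y$, so some word of $\cP_S(N)$ begins with $w$. By ($**$), the set $S'$ is negligible. By Lemma~\ref{lem:negligible}, it misses a coset of some $N'\in\cN$. Being factorial, it is contained in $S\cap D_{N'}$, which is finite by Step~1.

\emph{Step 3. The set $S$ is specular.}
Let $N\in\cN$ have index $d$. For $s\in\cS$, let $\nu(s)$ be the number of cosets of $N$ which meet $s$. For $1\le j<d$, the set
\[
\cV_j=\{s\in\cS\mid\nu(s)\le j\}
\]
is an $F$-invariant ideal. By Step~1 these ideals are bounded, and so is the ideal $\cU(N,\varepsilon)$ of segments disjoint from $N$. The $F$-orbit of $s$ splits into $d$ orbits under $N$. Exactly $d-\nu(s)$ of them lie in $\cU(N,\varepsilon)$, since $gs$ misses $N$ if and only if $s$ misses $g^{-1}N$. So~\eqref{eq:count} and the hypothesis give
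\[
0=\sum_{s\in F\backslash\cS}(d-\nu(s))\,m(s)=\sum_{j=1}^{d-1}M(\cV_j).
\]
Each term of the last sum is nonnegative by Lemma~\ref{lem:positive}. Hence all of them vanish.

Given $n\ge1$, choose $N$ with no nonempty word of length at most $n$. Then $\nu(s)=|s|+1$ whenever $|s|\le n$, so $n<d$ and $\cV_n=\cS_{<n}$. Thus $M(\cS_{<n})=0$ for every $n$. Proposition~\ref{prop:criterion} applies with $\cU_s=\cS_{<|s|}$.
\end{proof}

\subsection{The characterization}

Putting the preceding results together, we obtain the main theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a laminary set on an alphabet with $k\ge2$ letters, and let $p$ be a prime. The following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] The set $S$ is specular and uniformly semi-recurrent.
\item[\rm(ii)] For every nonempty $w\in S$, the set $\MR_S(w)$ is a symmetric basis of $F$.
\item[\rm(iii)] For every subgroup $G$ of finite index of $F$, the set $\cP_S(G)$ is a symmetric basis of $G$.
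\item[\rm(iv)] For every normal subgroup $N$ of $F$ of $p$-power index,
\[
\Card(\cP_S(N))=2[F:N](k-1)+2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) implies (ii) and (iii) by Proposition~\ref{prop:basis} (for recurrent sets, see also~\cite{Spec}). Condition (iii) implies (iv) by Schreier's formula. Propositions~\ref{prop:R} and~\ref{prop:P} show that each of (ii) and (iv) implies (i).
\end{proof}

We end with the case of positive words. A biextendable factorial set $L\subset A^*$ is a \emph{tree set} if the bipartite extension graphs of all its words, including the empty word, are trees.

\begin{corollary}\label{cor:positive}
Let $L\subset A^*$ be a biextendable factorial set containing $A$, and let $p$ be a prime. Then $L$ is a uniformly recurrent tree set if and only if the following holds. For every morphism $\varphi$ from $A^*$ onto a finite $p$-group $Q$, exactly $\Card(Q)(k-1)+1$ nonempty words of $L$ belong to $\varphi^{-1}(1)$ and have no proper nonempty prefix in $\varphi^{-1}(1)$.
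\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to $S=L\cup L^{-1}$. Its Whitehead graph is the bipartite extension graph of the empty word in $L$. It is uniformly semi-recurrent exactly when $L$ is uniformly recurrent. Half of its prime words lie in $L$.
\end{proof}

\begin{remark}
If $L$ is known to be recurrent, one may test the finite cyclic groups instead of the finite $p$-groups. Indeed, the length modulo $n$ gives $\Card(L\cap A^n)=n(k-1)+1$. So $\chi(F\backslash\Gamma(\cS_{<n}))=1-k$, and $M(\cS_{<n})=0$ for all $n$. Suppose that $S=L\cup L^{-1}$ is degenerate. By recurrence and Lemma~\ref{lem:component}, the stabilizers in the definition are all conjugate. Having rank less than $k$, they lie in the kernel of a morphism $f$ from $F$ onto $\mathbb Z$. By Lemma~\ref{lem:cosets}, the set $f(S)$ is finite. The reductions of $f$ modulo all large integers then have the same prime words, which contradicts the hypothesis. So $L$ is a tree set by Proposition~\ref{prop:criterion}.
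\end{remark}

\end{document}
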